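# Almost everywhere inversion of the spherical Whittaker transform: the sharp $L^p$ range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wallach's spherical Whittaker inversion theorem, which is the eigenfunction expansion of the open quantum Toda lattice on $\mathbb R^r$, applies to Whittaker–Schwartz functions. We prove that with polyhedral summation it holds almost everywhere for every $f\in L^p(\mathbb R^r)$, $2\le p<2r/(r-1)$, for every real reductive group. For simple groups of real rank at least two, and for $GL(n)$ with $n\ge3$, this range is exact. It is strictly smaller than the range $1<p<\infty$ for Fourier integrals.

## 1. Introduction

### Setting

Let $G=NAK$ be a real reductive group as in [W1], and let $\chi$ be a generic unitary character of $N$. Identify $\mathfrak a=\operatorname{Lie}A$ and its dual with Euclidean $\mathbb R^r$. Let $\Sigma$ be the system of indivisible restricted roots, with positive roots $\Sigma^+$, simple roots $\alpha_1,\dots,\alpha_l$, Weyl group $W$ and open positive chamber $\mathfrak a_+$. Write
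$$\nu_\alpha=\frac{\nu\cdot\alpha}{|\alpha|^2},\quad \alpha^\vee=\frac{2\alpha}{|\alpha|^2},\quad \langle x\rangle=(1+|x|^2)^{1/2},\quad Z_b=\{x:\alpha_j\cdot x\le b\text{ for all }j\}.$$

The *lift* of a function $f$ on $\mathfrak a$ is $ne^xk\mapsto\chi(n)e^{\rho\cdot x}f(x)$. Lifting identifies $L^2(\mathfrak a)$ with $L^2(N\backslash G/K;\chi)$. All $L^p$ norms on $\mathfrak a$ refer to Lebesgue measure.

Let $K_\nu(x)=e^{-\rho\cdot x}J_{\chi,i\nu}(\pi_{i\nu}(e^x)1)$ be the Jacquet–Whittaker function of [W1]. It is entire in $\nu$, and
$$\mathcal HK_\nu=|\nu|^2K_\nu,\qquad \mathcal H=-\Delta+\sum_j g_je^{2\alpha_j\cdot x},\quad g_j>0 .$$
Conjugating $\chi$ by $A$ translates $x$, so we may and do assume $g_j=4|\alpha_j|^2$. Put $\mathcal Kf(\nu)=\int f\,\overline{K_\nu}\,dx$.

### Previous results

The main theorem of Wallach [W1] and its corollary state that
$$f(x)=\int_{\mathfrak a}\mathcal Kf(\nu)K_\nu(x)\,d\mu(\nu),\qquad \|f\|_2^2=\int_{\mathfrak a}|\mathcal Kf|^2\,d\mu .\tag{1.1}$$
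Here $d\mu=c_0|\mathbf c(i\nu)|^{-2}d\nu$, where $\mathbf c$ is Harish-Chandra's function and $c_0>0$ is a constant. The hypothesis is that $f$ is Whittaker–Schwartz: every derivative of $f$, multiplied by any polynomial in $x$ and the $e^{\alpha_j\cdot x}$, is bounded.

The theory for general $K$-types was announced by Harish-Chandra and is developed by Wallach [W2] and van den Ban [vdB]. It also concerns Schwartz spaces and $L^2$ norms. For $GL(n)$ see also [GK, Ko]. The recent paper [BDK] still verifies the Schwartz hypothesis in order to invert.

In rank one, $\mathcal K$ is the Kontorovich–Lebedev transform, and pointwise inversion is classical under bounded variation hypotheses (see [GKS]). For the rank one *spherical* transform, almost everywhere inversion was proved in [MP]. I know of no almost everywhere convergence or divergence theorem for the Whittaker transform in higher rank.

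### New results

Throughout, $P$ is a compact convex $W$-invariant polytope with $0$ in its interior. Define
$$D_R(x,y)=\int_{RP}K_\nu(x)\overline{K_\nu(y)}\,d\mu(\nu),\qquad S_Rf(x)=\int D_R(x,y)f(y)\,dy,\tag{1.2}$$
and $S_*f=\sup_{R>0}|S_Rf|$. For $f\in L^2$, $S_Rf$ is the inversion integral in (1.1) restricted to $RP$. For the functions in Theorems A–C, the integral defining $S_Rf(x)$ converges absolutely for all $x$ and $R$.

Put $p_*=2r/(r-1)$, with $p_*=\infty$ if $r=1$, and $L^2_a=L^2(\mathfrak a,\langle x\rangle^{-a}dx)$.

**Theorem A.** *Let $G$ and $P$ be arbitrary, let $0\le a<1$, and let $f\in L^2_a$. For every ball $B$,*
$$\|S_*f\|_{L^2(B)}\le C_{B,P,a}\|f\|_{L^2_a},$$
*and $S_Rf\to f$ almost everywhere as $R\to\infty$. This applies to every $f\in L^p$ with $2\le p<p_*$, and in particular to all of $L^2(N\backslash G/K;\chi)$.*

*If $f\in\operatorname{Dom}\mathcal H^k$ for some real $k>r/4$, then the inversion integral in (1.1) converges absolutely, and uniformly on each $Z_b$, to a continuous representative of $f$.*

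The last assertion contains Wallach's inversion theorem.

**Theorem B.** *Suppose some facet normal of $P$ is neither parallel nor orthogonal to some root. Then there is $f\in\bigcap_{1\le p<2}L^p$ such that $\limsup_{R\to\infty}|S_Rf|=\infty$ on a set of positive measure. If $\Sigma$ is irreducible of rank $l=r\geq2$ and $P$ is the convex hull of a $W$-orbit, then $f$ can be taken compactly supported.*

The hypothesis holds for **every** $P$ when $\Sigma$ has an irreducible component of rank at least two. Indeed, the normals span $\mathfrak a$, so $n\cdot\gamma\neq0$ for some normal $n$ and some root $\gamma$ of that component. If $n\parallel\gamma$, replace $\gamma$ by a root neither parallel nor orthogonal to it.

**Theorem C.** *Suppose $r\ge2$, $l\ge r-1$, and no facet normal of $P$ is orthogonal to a root. Then there is a continuous $f\in L^{p_*}\cap L^\infty$ such that $\limsup_{R\to\infty}|S_Rf|=\infty$ on a set of positive measure.*

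Such polytopes exist: take $\{\nu:|wn_i\cdot\nu|\le1\text{ for all }w,i\}$ for a basis $(n_i)$ of regular vectors. The three theorems give the following.

**Corollary.** *Let $G$ be simple of real rank $r\geq 2$, or let $G=GL(r,\mathbb R)^0$ with $r\ge3$. Let $1\le p<\infty$. Then $S_Rf\to f$ almost everywhere for all $f\in L^p$ and all $P$ if and only if*
$$2\le p<\frac{2r}{r-1}.$$

### Method

We express $S_Rf$ as an average of Euclidean partial integrals against a positive measure. This is a multidimensional version of the Levin–Marchenko transformation operator. It uses the unfolding of the Weyl sum familiar from Helgason's and Rosenberg's treatment of the spherical transform [He, Ch. IV, §7].

The use of power weights to reach $p>2$ comes from Carbery, Rubio de Francia and Vega [CRV], where $p_*$ arises for spheres. Both counterexamples exploit the logarithmic scattering delay of the Toda lattice.

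We use the Plancherel identity in (1.1) for $f\in C_c^\infty$. The other cited results are stated where they are used. The letters $c,C$ denote positive constants.

## 2. Structure of the transform

### 2.1 The series expansion

Let $\beta$ range over $\sum_j\mathbb Z_{\ge0}\alpha_j$, and let $\operatorname{ht}\beta$ be the sum of its coefficients. Define $v_0=1$ and, for $\beta\ne0$,
$$(|\beta|^2+i\beta\cdot\nu)\,v_\beta(\nu)=\sum_j|\alpha_j|^2v_{\beta-\alpha_j}(\nu),\tag{2.1}$$
where terms with indices outside this cone are zero. For real $\nu$ with all $\nu_\alpha\ne0$, put
$$\Phi_\nu(x)=e^{i\nu\cdot x}\sum_\beta v_\beta(\nu)e^{2\beta\cdot x},\qquad s(\nu)=\prod_{\alpha\in\Sigma^+}\frac{\Gamma(-i\nu_\alpha)}{|\Gamma(-i\nu_\alpha)|}.$$
Hashizume's expansion ([Ha]; see also [BO, §4]) reads, in our normalization,
$$E_\nu:=\frac{K_\nu}{\mathbf c(i\nu)}=\overline{s(\nu)}\sum_{w\in W}s(w\nu)\Phi_{w\nu}.\tag{2.2}$$
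A split centre only contributes a common exponential factor. In rank one, (2.2) is the expression of the Macdonald function through $I_{\pm i\nu_\alpha}(2e^{\alpha\cdot x})$. Since $1/\mathbf c(i\nu)$ is holomorphic near real $\nu$, so is $E_\nu(x)$.

**Lemma 1.** *There are finite positive measures $\sigma^x$ on $\mathfrak a$ such that*
$$\Phi_\nu(x)=\int e^{i\nu\cdot(x-y)}d\sigma^x(y).$$
*For each $b$ there is a finite measure $\bar\sigma_b$ with $\sigma^x\le\bar\sigma_b$ for all $x\in Z_b$. In particular,*
$$|E_\nu(x)|\le C_b\qquad(\nu\in\mathfrak a,\ x\in Z_b).\tag{2.3}$$

*Proof.* For $\beta\neq 0$,
$$(|\beta|^2+i\beta\cdot\nu)^{-1}=\int_0^\infty e^{-t|\beta|^2}e^{-it\beta\cdot\nu}dt .$$
By (2.1) and induction, $v_\beta(\nu)=\int e^{-i\nu\cdot y}d\sigma_\beta(y)$ for a positive measure $\sigma_\beta$ of mass $v_\beta(0)$. Since $|\beta|\ge c\operatorname{ht}\beta$, (2.1) also gives
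$$\sum_{\operatorname{ht}\beta=k}v_\beta(0)\le C^k/(k!)^2.\tag{2.4}$$
Take $\sigma^x=\sum e^{2\beta\cdot x}\sigma_\beta$ and $\bar\sigma_b=\sum e^{2b\operatorname{ht}\beta}\sigma_\beta$. Then (2.3) follows from (2.2) and continuity in $\nu$. ∎

### 2.2 Wave packets

Let $\hat f(\nu)=(2\pi)^{-r/2}\int fe^{-i\nu\cdot x}dx$. For $f\in C_c^\infty$ define $\Omega f$ and $Vf$ by
$$\widehat{\Omega f}(\nu)=(2\pi)^{-r/2}\int f\,\overline{E_\nu}\,dx,\qquad Vf=1_{\mathfrak a_+}\widehat{\Omega f}.$$
For $u\in W$ put $\Sigma(u)=\{\gamma\in\Sigma^+:u\gamma<0\}$. For $\lambda\in\mathfrak a_+$ put
$$\theta_u(\lambda)=2\sum_{\gamma\in\Sigma(u)}\Big(\lambda_\gamma\log\lambda_\gamma-\lambda_\gamma-\frac\pi4\Big),\qquad\text{so that}\quad\nabla\theta_u(\lambda)=\sum_{\gamma\in\Sigma(u)}\gamma^\vee\log\lambda_\gamma .$$
Note that $\theta_1=0$. Below, $H^k$ is the usual Sobolev space.

**Lemma 2.** *Let $\lambda\in\mathfrak a_+$, with $\lambda_\alpha\ge M\ge1$ for all $\alpha\in\Sigma^+$. Let $u\in W$ and $\phi\in C_c^\infty$, and define $f$ by $f(uy)=e^{i\lambda\cdot y}\phi(y)$. If $\operatorname{supp}f\subset Z_b$, then*
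$$\big\|Vf(\lambda+\eta)-e^{-i\theta_u(\lambda)-i\eta\cdot\nabla\theta_u(\lambda)}\hat\phi(\eta)\big\|_{L^2(d\eta)}\le C_bM^{-1}\|\phi\|_{H^2}.$$

*Proof.* By (2.2), $Vf=\mathcal UF$, where
$$F(\nu)=\sum_\beta\overline{v_\beta(\nu)}\,(e^{2\beta\cdot x}f)^\wedge(\nu),\qquad \mathcal UF(\nu)=1_{\mathfrak a_+}(\nu)\,s(\nu)\sum_w\overline{s(w\nu)}F(w\nu).$$
The operator $\mathcal U$ is bounded on $L^2$.

We have $v_{\alpha_j}(\nu)=(1+i\nu_{\alpha_j})^{-1}$. Also
$$M\le|(u\lambda)_{\alpha_j}|\le C|1+i\nu_{\alpha_j}|\,\langle\nu-u\lambda\rangle .$$
Induction in (2.1) therefore gives $|v_\beta(\nu)|\le Cv_\beta(0)M^{-1}\langle\nu-u\lambda\rangle$ for all $\beta\ne0$, with one constant $C$. By (2.4),
$$\|F-\hat f\|_2\le \frac CM\sum_{\beta\neq0}v_\beta(0)(1+|\beta|)e^{2b\operatorname{ht}\beta}\|\phi\|_{H^1}\le \frac{C_b}M\|\phi\|_{H^1}.$$

So we may replace $F$ by $\hat f$, which satisfies $\hat f(u(\lambda+\eta))=\hat\phi(\eta)$. Fix $c$ such that $(\lambda+\eta)_\alpha\ge M/2$ for $|\eta|\le cM$ and $\alpha\in\Sigma^+$. Discarding the part of $\hat\phi$ outside this ball costs $CM^{-1}\|\phi\|_{H^1}$. What remains of $\hat f$ is supported in $u\mathfrak a_+$, so only $w=u$ contributes to $\mathcal U$.

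For $\nu=\lambda+\eta$ with $|\eta|\le cM$, the Hessian of $\theta_u$ is $O(1/M)$. Stirling's formula and Taylor's theorem give
$$s(\nu)\overline{s(u\nu)}=\prod_{\gamma\in\Sigma(u)}\frac{\Gamma(-i\nu_\gamma)}{\Gamma(i\nu_\gamma)}=e^{-i\theta_u(\lambda)-i\eta\cdot\nabla\theta_u(\lambda)}+O(\langle\eta\rangle^2/M).$$
The lemma follows. ∎

### 2.3 Transference

By (2.2), the function $\bar s\,\widehat{\Omega f}$ is $W$-invariant. Hence (1.1) says that $V$ is a constant multiple of an isometry. Lemma 2, with $u=1$ and $M\to\infty$, shows that the constant is $1$. Thus $V$ and $\Omega$ extend to $L^2$, with
$$V^*V=I,\qquad\|\Omega f\|_2=|W|^{1/2}\|f\|_2 .$$
By (2.3) and Fubini's theorem,
$$V^*F(x)=(2\pi)^{-r/2}\int_{\mathfrak a_+}F(\nu)E_\nu(x)\,d\nu\qquad(F\in L^1\cap L^2).\tag{2.5}$$
We always use this continuous representative. For bounded $W$-invariant $m$, put $T_m=V^*mV$, and let $m(D)$ be the Euclidean Fourier multiplier.

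**Lemma 3.** *If $m\in L^2\cap L^\infty$ is $W$-invariant and $f\in L^2$, then for all $x$,*
$$T_mf(x)=\int\big(m(D)\Omega f\big)(x-y)\,d\sigma^x(y).\tag{2.6}$$

*Proof.* By (2.2) and the invariance of $\bar s\,\widehat{\Omega f}$,
$$\widehat{\Omega f}(\nu)E_\nu(x)=\sum_w\widehat{\Omega f}(w\nu)\Phi_{w\nu}(x).$$
So (2.5) unfolds to $T_mf(x)=(2\pi)^{-r/2}\int_{\mathfrak a}m(\nu)\widehat{\Omega f}(\nu)\Phi_\nu(x)\,d\nu$. Insert Lemma 1 and apply Fubini's theorem. ∎

In particular,
$$|T_mf(x)|\le C_x\|m\|_2\|f\|_2.\tag{2.7}$$
For $f\in C_c^\infty$ we have $S_Rf=T_{1_{RP}}f$. By (2.7), $D_R(x,\cdot)\in L^2$, and this identity extends to all $f\in L^2$.

**Lemma 4.** *Let $m$ be $W$-invariant, and suppose $m(D)$ is convolution with a smooth function supported in $\{|z|\le L\}$. Then, for $f\in L^2$, $T_mf$ is supported within distance $L$ of $\operatorname{supp}f$.*

*Proof.* By approximation we may take $f\in C_c^\infty$. Let $\varphi_\nu(h)=\langle\pi_{i\nu}(h)1,1\rangle$. The spherical Paley–Wiener theorem ([He, Ch. IV, Thm. 7.1], [GV, §6.6]) gives $q\in C_c^\infty(K\backslash G/K)$, supported in the ball of radius $L$ in $G/K$, with $\int_G q\,\overline{\varphi_\nu}=m(\nu)$.

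Convolve the lift of $f$ on the right with $q$. The result is the lift of a smooth function $f'$. The Iwasawa projection $G/K\to\mathfrak a$ does not increase distances, so $f'$ is supported within distance $L$ of $\operatorname{supp} f$.

The lift $\mathcal W_\nu$ of $K_\nu$ satisfies $\int_K\mathcal W_\nu(gkh)\,dk=\mathcal W_\nu(g)\varphi_\nu(h)$. Hence $\mathcal Kf'=m\,\mathcal Kf$, and $f'=V^*Vf'=T_mf$. ∎

## 3. Proof of Theorem A

Normalize each facet normal $n$ of $P$ so that $n\cdot\nu=1$ on its facet. Put $\ell(\nu)=\max_n n\cdot\nu$. Then $RP=\{\ell\le R\}$.

**Step 1: the Euclidean inequality.** Let $\mathcal Cg=\sup_R|1_{RP}(D)g|$. We claim that
$$\|\mathcal Cg\|_{L^2_a}\le C_a\|g\|_{L^2_a}\qquad(g\in L^2,\ 0\le a<1).\tag{3.1}$$
On $\mathbb R$, the Hilbert transform and Carleson's maximal operator are bounded on $L^2(w)$ for every $A_2$ weight $w$ ([HMW], [HY], [Gr, §6.3]). One such weight is $\langle t\rangle^{-a}$. The restriction of $\langle x\rangle^{-a}$ to any line is a constant multiple of a translated dilate of this weight. So both operators, acting in any fixed direction, are bounded on $L^2_a$.

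Following Fefferman [Fe], let $\Gamma_n$ be the cone over the facet with normal $n$, and write
$$1_{RP}=\sum_n1_{\{|n\cdot\nu|\le R\}}1_{\Gamma_n}\quad\text{a.e.}$$
Each $1_{\Gamma_n}$ is a finite product of indicators of half-spaces. This proves (3.1).

**Step 2: the $L^2$ estimate.** We may assume $B=B(0,\varrho)\subset Z_b$ with $\varrho\ge1$. Lemmas 1 and 3 give
$$S_*f(x)\le\int\mathcal C(\Omega f)(x-y)\,d\bar\sigma_b(y)\qquad(x\in Z_b).$$
By Minkowski's inequality and (3.1),
$$\|S_*f\|_{L^2(Z_b)}\le C_b\|f\|_2.\tag{3.2}$$

**Step 3: distant supports.** Fix $a<a'<1$. Let $L\ge2\varrho$, and let $f\in L^2$ be supported in $\{|y|\ge4L\}$. We claim that
$$\|S_*f\|_{L^2(B)}\le CL^{-a'/2}\|f\|_2,\qquad |S_Rf(x)|\le C_{R,x}L^{-1/2}\|f\|_2\quad(x\in B).\tag{3.3}$$

Choose a radial $\zeta\in C_c^\infty(B(0,2))$ equal to $1$ on $B(0,1)$. Write $\zeta(z)=\int\psi(\xi)e^{i\xi\cdot z}d\xi$. Let $k_R$ be the convolution kernel of $1_{RP}(D)$, and let $m_{R,L}$ be the multiplier with kernel $k_R(z)(1-\zeta(z/L))$. Lemma 4, applied to $1_{RP}-m_{R,L}$, shows that
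$$S_Rf=T_{m_{R,L}}f\quad\text{on }B.\tag{3.4}$$

For $g\in L^2$ put $g_L=g1_{\{|y|\ge L/2\}}$. On $B$ we have $m_{R,L}(D)g=m_{R,L}(D)g_L$, and hence
$$\sup_R|m_{R,L}(D)g|\le\mathcal Cg_L+\int|\psi(\xi)|\,\mathcal C\big(e^{-i\xi\cdot y/L}g_L\big)\,d\xi .$$
By (3.1) with exponent $a'$, the $L^2(B)$ norm of the right side is at most $CL^{-a'/2}\|g\|_2$. Apply this to every translate of $\Omega f$ and integrate against $\bar\sigma_b$. By (2.6) and (3.4), this gives the first bound in (3.3).

Next,
$$m_{R,L}(\nu)=\int\psi(\xi)\big(1_{RP}(\nu)-1_{RP}(\nu-\xi/L)\big)d\xi .$$
The symmetric difference of $RP$ and $RP+h$ has measure at most $C_R|h|$. So $\|m_{R,L}\|_2\le C_RL^{-1/2}$, and (2.7) gives the second bound.

**Step 4: conclusion.** Split $f\in L^2_a$ into its part on $\{|y|<8\varrho\}$ and its parts $f_j$ on $\{2^j\le|y|/(8\varrho)<2^{j+1}\}$, $j\ge0$. Then $\|f_j\|_2\le C2^{ja/2}\|f\|_{L^2_a}$.

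By duality, the second bound in (3.3) says that $\|D_R(x,\cdot)\|_{L^2(|y|\ge4L)}\le C_{R,x}L^{-1/2}$. Since $a<1$, the integral (1.2) converges absolutely. By (3.2) and the first bound in (3.3),
$$\|S_*f\|_{L^2(B)}\le C\Big(1+\sum_j2^{j(a-a')/2}\Big)\|f\|_{L^2_a}.$$
This is the maximal inequality.

The operator $\mathcal H$ is essentially self-adjoint on $C_c^\infty$, where $V\mathcal H=|\nu|^2V$. So $V$ intertwines the two functional calculi. If $f\in\operatorname{Dom}\mathcal H^k$ with $k>r/4$, then $\langle\nu\rangle^{2k}Vf\in L^2$, and hence $Vf\in L^1$. The last assertion of Theorem A now follows from $f=V^*Vf$, (2.5) and (2.3).

In particular, $S_Rf\to f$ everywhere for $f$ in the dense subspace $C_c^\infty$ of $L^2_a$. The maximal inequality then gives almost everywhere convergence for all $f\in L^2_a$.

Finally, for $p\ge2$, Hölder's inequality gives $L^p\subset L^2_a$ when $a>r(1-2/p)$. Such an $a<1$ exists when $p<p_*$. ∎

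## 4. Preliminaries on divergence

From now on $B=B(0,1)$. Fix $\phi\in C_c^\infty(B)$ with $\phi\ge0$ and $\|\phi\|_2=1$.

**Lemma 5.** *Let $1<p<\infty$. For $f\in L^p$ supported in $Z_b$, the integral (1.2) converges absolutely.*

*Let $X$ be a Fréchet space continuously embedded in $L^p(Z_b)$. Suppose that $f_j\to0$ in $X$ and that $|\{x\in B:S_*f_j(x)\ge c\}|\ge c$ for a fixed $c>0$. Then some $f\in X$ satisfies $\limsup_{R\to\infty}|S_Rf|=\infty$ on a set of positive measure.*

*Proof.* Fix $R_0$, and choose $\zeta\in C_c^\infty$ equal to $1$ on $R_0P$. Define $g_x$ by $\hat g_x(\nu)=(2\pi)^{-r/2}\zeta(\nu)\overline{E_\nu(x)}$. For $x$ in a compact set, the $g_x$ form a bounded subset of the Euclidean Schwartz space. The unfolding in Lemma 3 gives
$$\overline{D_R(x,y)}=D_R(y,x)=\int\big(1_{RP}(D)g_x\big)(y-z)\,d\sigma^y(z)\qquad(R\le R_0).$$
By M. Riesz's theorem, the operators $1_{RP}(D)$ are uniformly bounded on $L^{p'}$. Lemma 1 then bounds $\|D_R(x,\cdot)\|_{L^{p'}(Z_b)}$, uniformly for $R\le R_0$ and $x$ in a compact set.

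Consequently (1.2) converges absolutely, $S_R:X\to L^\infty(B)$ is continuous, and $\sup_{R\le R_0}|S_Rf(x)|<\infty$. By approximation, $S_Rf(x)$ is continuous in $R$.

Suppose the conclusion fails. Then $S_*f<\infty$ a.e. on $B$ for every $f\in X$. We apply Banach's argument. The closed sets
$$X_k=\{f\in X:|\{x\in B:S_*f(x)>k\}|\le c/3\}$$
cover $X$, so one of them has interior. Then $X_k-X_k$ is a neighbourhood of $0$, and it contains $3kf_j/c$ for large $j$. This gives $|\{x\in B:S_*f_j>2c/3\}|\le2c/3$, a contradiction. ∎

We also use two elementary facts.

**(F1)** If $\|F\|_{L^2(B)}\le C$ and $\|F\|_{L^1(B)}\ge c$, then $|F|\ge c'$ on a subset of $B$ of measure at least $c'$, where $c'>0$ depends only on $c,C,r$. This follows from Cauchy–Schwarz.

**(F2)** If $\lambda\in\mathfrak a_+$ and $n$ is a facet normal with $n\cdot\lambda=\ell(\lambda)$, then $n\in\overline{\mathfrak a_+}$. Indeed, for the reflection $s_\alpha$ in a positive root, $n\cdot s_\alpha\lambda\le\ell(s_\alpha\lambda)=n\cdot\lambda$, so $n\cdot\alpha\ge0$.

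## 5. Proof of Theorem B

The scattering phase $\theta_u$ is curved along a facet. We use this to turn a Dirichlet kernel, which is concentrated, into a Gauss sum, which is spread out.

**The facet.** Take a facet whose normal $n$ is as in the hypothesis. After applying an element of $W$, its relative interior contains a point $\lambda^0\in\mathfrak a_+$. By (F2), $n\in\overline{\mathfrak a_+}$.

Choose $u\in W$ that carries $-n+\varepsilon\lambda^0$ into $\mathfrak a_+$ for small $\varepsilon>0$. Then
$$\Sigma(u)=\{\gamma\in\Sigma:\gamma\cdot n>0\}.$$
Write $\theta=\theta_u$ and $\delta=\sum_{\gamma\in\Sigma(u)}\gamma^\vee$. If $\alpha_j\cdot n=0$, the reflection in $\alpha_j$ permutes $\Sigma(u)$, so $\alpha_j\cdot\delta=0$. We can therefore fix $\Lambda>0$ with
$$\alpha_j\cdot(\delta-\Lambda n)\le0\quad\text{for all }j.\tag{5.1}$$

By hypothesis, some $\gamma\in\Sigma(u)$ is not parallel to $n$. Hence there is a unit vector $\mathbf e\perp n$ with
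$$q:=\partial_{\mathbf e}^2\theta(\lambda^0)=2\sum_{\gamma\in\Sigma(u)}\mathbf e_\gamma^2/\lambda_\gamma^0>0.$$

**The frequencies.** Let $Q\to\infty$ through the integers, and put
$$R=Q^6,\quad\lambda=R\lambda^0,\quad L=(2/q)^{1/2}Q^{5/2},\quad\lambda^{(k)}=\lambda+kL\mathbf e\quad(1\le k\le Q).$$
Then $n\cdot\lambda^{(k)}=R$ and $|\lambda^{(k)}-\lambda|=o(R)$. Also $\ell(\nu)=n\cdot\nu$ for $|\nu-\lambda|\le cR$.

Put $d=\nabla\theta(\lambda)=\delta\log R+\nabla\theta(\lambda^0)$. Near $\lambda$, the second and third derivatives of $\theta$ are $O(R^{-1})$ and $O(R^{-2})$. Moreover $\partial^2_{\mathbf e}\theta(\lambda)=q/R$. Hence
$$\theta(\lambda^{(k)})=\theta(\lambda)+(\lambda^{(k)}-\lambda)\cdot d+\frac{k^2}Q+O(Q^{-3/2}),\qquad\nabla\theta(\lambda^{(k)})=d+O(Q^{-5/2}).\tag{5.2}$$

**The functions.** Put $t=\Lambda\log R$ and $x_0=d-tn$. Define
$$f_0(x)=Q^{-1/2}\phi(x)\sum_ke^{i\lambda^{(k)}\cdot x},\qquad f(x)=f_0(x-x_0),$$
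$$h(uy)=Q^{-1/2}\phi(y)\sum_ke^{ik^2/Q}e^{i\lambda^{(k)}\cdot y}.$$
By (5.1), $f$ and $h$ are supported in some $Z_b$ with $b$ independent of $Q$.

Van der Corput's second derivative test gives $|\sum_{k\le Q}e^{i(k\tau+k^2/Q)}|\le C\sqrt Q$, uniformly in $\tau\in\mathbb R$. Together with the usual bound for the Dirichlet kernel, this yields
$$\|h\|_\infty\le C,\qquad\|f\|_2\le C,\qquad\|f\|_p\le CQ^{1/2-1/p}\log Q\quad(1\le p<2).\tag{5.3}$$

Apply Lemma 2 to each summand, with $M\asymp R$, and use (5.2). Up to errors $O(1/Q)$ in $L^2$,
$$Vf(\nu)=e^{-i\nu\cdot(d-tn)}\hat f_0(\nu),\qquad Vh(\nu)=e^{-i\theta(\lambda)-i(\nu-\lambda)\cdot d}\hat f_0(\nu),\tag{5.4}$$
where $\hat f_0=Q^{-1/2}\sum_k\hat\phi(\cdot-\lambda^{(k)})$.

**The lower bound.** Fix $\omega_0\in C_c^\infty(-1,1)$ with $0\le\omega_0\le1$ and $\omega_0(0)=1$. Put
$$\omega(\tau)=e^{-it\tau}\omega_0(\tau),\qquad m(\nu)=\omega(\ell(\nu)-R).$$
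By (5.4) and the rapid decay of $\hat\phi$,
$$|\langle T_mf,h\rangle|=\int\omega_0(n\cdot\nu-R)|\hat f_0(\nu)|^2d\nu+o(1)=\int\omega_0(n\cdot\eta)|\hat\phi(\eta)|^2d\eta+o(1).$$
In the second equality, the cross terms total $O(Q/L)=o(1)$. The last integral is a positive constant.

The function $h$ is bounded and supported in $B$, so $\|T_mf\|_{L^1(B)}\ge c$. Also $\|T_mf\|_2\le\|f\|_2\le C$. By (F1), $|T_mf|\ge c$ on a subset of $B$ of measure at least $c$.

Since $m=-\int\omega'(R'-R)1_{R'P}\,dR'$, we have
$$|T_mf|\le\|\omega'\|_1\,S_*f\le Ct\,S_*f .$$
Thus $S_*(tf)\ge c$ on a subset of $B$ of measure at least $c$. But $t=6\Lambda\log Q$, so (5.3) shows that $tf\to0$ in the Fréchet space $X=\bigcap_{1\le p<2}L^p(Z_b)$. Lemma 5 gives the first assertion.

**Compact support.** Suppose $\Sigma$ is irreducible of rank $r$ and $P$ is the convex hull of an orbit. Then each dominant facet normal is a multiple of a fundamental weight, so the simple roots orthogonal to $n$ span $n^\perp$. As $\delta$ is orthogonal to these roots and $\delta\cdot n>0$, we may choose $\Lambda$ with $\delta=\Lambda n$. Then $x_0=\nabla\theta(\lambda^0)$ does not depend on $Q$, and we take $X=\bigcap_{1\le p<2}L^p(x_0+B)$. ∎

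## 6. Proof of Theorem C

The delay $\nabla\theta_u$ depends on the logarithms of the frequencies. We use this to send many essentially disjoint tubes through the same ball.

**The facet.** Since $l\ge r-1$, there is a basis $\varpi_1,\dots,\varpi_r$ of $\mathfrak a$ with $\varpi_i\cdot\alpha_j=\delta_{ij}$ for all $i\le r$ and $j\le l$. Let $n$ be the facet normal for which
$$(n\cdot\varpi_r,\ n\cdot\varpi_1,\dots,\ n\cdot\varpi_{r-1})$$
is lexicographically largest. Then $n\cdot\varpi_r=\ell(\varpi_r)>0$.

Let $u$ be the longest element of the Weyl group generated by the reflections in $\alpha_1,\dots,\alpha_{r-1}$. Then $\Sigma(u)$ is the set of positive roots in the span of these simple roots.

**The frequencies.** Fix a large $i_0$. For an integer $I\ge1$, let $L$ range over the $I$ numbers $2^i$, $i_0<i\le i_0+I$. Put
$$A_L=\{k\in\mathbb Z^{r-1}:2(r-j)L\le k_j<(2(r-j)+1)L\text{ for }1\le j<r\}.$$
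These sets are disjoint, and $|A_L|=L^{r-1}$. For $k\in A_L$ put
$$\lambda^{(k)}=\tau_k\varpi_r+\sum_{j<r}e^{k_j}\varpi_j,$$
where $\tau_k$ is determined by $n\cdot\lambda^{(k)}=R$. We choose a single $R=R(I)$ so large that $\tau_k\ge e^{k_1+L}$ for all $L$ and all $k\in A_L$. All constants below are independent of $I,L,k,R$.

In the list $\tau_k,e^{k_1},\dots,e^{k_{r-1}}$, each entry is at least $e^L$ times the next, and the last is at least $e^{2L}$. Hence $\lambda^{(k)}_\alpha\ge ce^{2L}$ for $\alpha\in\Sigma^+$. If $i_0$ is large, then also $(n-n')\cdot\lambda^{(k)}\ge ce^{2L}$ for every other facet normal $n'$. Therefore
$$\ell(\lambda^{(k)}+\eta)=R+n\cdot\eta\qquad(|\eta|\le ce^{2L}).\tag{6.1}$$
By (F2) and the hypothesis on $P$, we have $n\in\mathfrak a_+$.

**The delays.** For $\gamma\in\Sigma(u)$, let $j(\gamma)$ be the least index of a simple root occurring in $\gamma$. Then $\log\lambda^{(k)}_\gamma=k_{j(\gamma)}+O(1)$, so
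$$d_k:=\nabla\theta_u(\lambda^{(k)})=\sum_{j<r}k_j\delta_j+O(1),\qquad\delta_j=\sum_{j(\gamma)=j}\gamma^\vee .\tag{6.2}$$
Each $\delta_j$ is a positive multiple of $\alpha_j$ plus a combination of $\alpha_{j+1},\dots,\alpha_{r-1}$. So the $\delta_j$ form a basis of $\varpi_r^\perp$, and $\delta_1,\dots,\delta_{r-1},n$ is a basis of $\mathfrak a$.

**The tubes.** Fix a large constant $\Lambda$ and a nonzero $\kappa\ge0$ in $C_c^\infty(\Lambda,2\Lambda)$. Put
$$\phi_L(y)=\int\phi(y+tn)\kappa(t/L)\,dt,\qquad f_k(x)=e^{i\lambda^{(k)}\cdot x}\phi_L(x-d_k)\quad(k\in A_L).$$
Then $\|\phi_L\|_\infty\le C$ and $\|\phi_L\|_{H^2}\le CL$. The function $f_k$ is supported in the tube
$$d_k-[\Lambda L,2\Lambda L]\,n+B,$$
which has volume $O(L)$.

Since $|d_k|\le CL$ and $n\in\mathfrak a_+$, all tubes lie in $Z_0$ when $\Lambda$ is large. By (6.2), a point of a tube determines $k$ up to $O(1)$. Hence the tubes, for all $L$ and $k$ together, have bounded overlap.

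**One tube.** We claim that, for $i_0$ large,
$$|S_Rf_k|\ge c\ \text{ on a set }B_k\subset B\text{ with }|B_k|\ge c.\tag{6.3}$$
Put $\tilde\kappa(\tau)=\int e^{it\tau}\kappa(t)\,dt$. Then
$$\hat f_k(\lambda^{(k)}+\eta)=e^{-i\eta\cdot d_k}\hat\phi(\eta)\,L\tilde\kappa(Ln\cdot\eta),$$
so $\|\hat f_k\|_1\le C$. Lemma 2, with the identity element of $W$, gives $\|Vf_k-\hat f_k\|_2\le CLe^{-2L}$.

Write $S_Rf_k=V^*1_{RP}\hat f_k+V^*1_{RP}(Vf_k-\hat f_k)$. The first term is bounded on $B$, by (2.5) and (2.3). The second is bounded in $L^2$. Hence
$$\|S_Rf_k\|_{L^2(B)}\le C.\tag{6.4}$$

Let $h_k(uy)=e^{i\lambda^{(k)}\cdot y}\phi(y)$. By Lemma 2,
$$Vh_k(\lambda^{(k)}+\eta)=e^{-i\theta_u(\lambda^{(k)})-i\eta\cdot d_k}\hat\phi(\eta)$$
up to an error $O(e^{-2L})$ in $L^2$. The factors $e^{-i\eta\cdot d_k}$ cancel in $\langle 1_{RP}Vf_k,Vh_k\rangle$. Using (6.1), we obtain
$$|\langle S_Rf_k,h_k\rangle|=\Big|\int_{n\cdot\eta\le0}|\hat\phi(\eta)|^2L\tilde\kappa(Ln\cdot\eta)\,d\eta\Big|+O(Le^{-2L}).$$
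As $L\to\infty$, dominated convergence shows that the integral tends to
$$\frac1{|n|}\int_{n^\perp}|\hat\phi|^2\cdot\int_{-\infty}^0\tilde\kappa(\tau)\,d\tau=\frac{-i}{|n|}\int_{n^\perp}|\hat\phi|^2\cdot\int\kappa(t)\frac{dt}t .$$
This is nonzero, because $\hat\phi(0)>0$. Hence $\|S_Rf_k\|_{L^1(B)}\ge c$. Now (6.4) and (F1) give (6.3).

**Summing the tubes.** For independent uniform random signs $\epsilon_k$, put
$$f=I^{-1/2}\sum_LL^{-(r-1)/2}\sum_{k\in A_L}\epsilon_kf_k .$$
Since $(r-1)p_*/2=r$, bounded overlap gives, for every choice of signs,
$$\|f\|_\infty\le CI^{-1/2},\qquad\|f\|_{p_*}^{p_*}\le CI^{-p_*/2}\sum_LL^{-r}\cdot L^{r-1}\cdot L=CI^{1-p_*/2}.\tag{6.5}$$

Consider $\Theta=I^{-1}\sum_LL^{-(r-1)}\sum_{k\in A_L}1_{B_k}$. It satisfies $0\le\Theta\le1$ and $\int_B\Theta\ge c$. So $\Theta\ge c$ on a subset of $B$ of measure at least $c$.

At each point $x$ of that subset, (6.3) gives $\mathbb E|S_Rf(x)|^2\ge c$. A sum with independent random signs satisfies $\mathbb E|\cdot|^4\le3(\mathbb E|\cdot|^2)^2$. By the Paley–Zygmund inequality, $|S_Rf(x)|\ge c$ with probability at least $1/12$. By Fubini's theorem, there is a choice of signs with
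$$|\{x\in B:|S_Rf(x)|\ge c\}|\ge c.$$

Let $I\to\infty$. Since $p_*>2$, (6.5) shows that these functions tend to $0$ in the Banach space of bounded continuous $L^{p_*}$ functions supported in $Z_0$. Lemma 5 completes the proof. ∎

**Remarks.** Since $L^{p_*}\subset L^2_a$ for every $a>1$, the threshold $1$ for the weight in Theorem A cannot be raised. For polytopes with a facet normal orthogonal to a root, we do not determine whether convergence extends to $p\ge p_*$.
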